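\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\Lin}{\mathfrak{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[A short proof of the wave-transport formulation]
{A Short Proof of the Wave-Transport-Divergence-Curl Formulation of the
$3D$ Compressible Euler Equations With Dynamic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speck showed that, for any equation of state with positive sound speed,
the $3D$ compressible Euler equations imply a system of covariant wave
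equations, transport equations, and transport-divergence-curl equations
in which every derivative-quadratic source term is a null form. The
original proof expands the equations term by term and then collects the
null forms. We give a short proof based on one elementary identity:
exchanging a material derivative and a spatial derivative across an
arbitrary coefficient costs only null forms. The identity accounts for
the definitions of the modified fluid variables, for the absence of
derivative loss in their evolution equations, and for the null structure
of those equations. We obtain the complete system with every coefficient
explicit. Three lower-order terms differ from those in the January 2017
preprint, and an explicit solution shows that the changes are necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary of main results}\label{S:INTRO}

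The purpose of this article is to give a short, self-contained proof of
Theorem~\ref{T:MAIN}, the geometric formulation of compressible Euler
flow found by Speck \cite{S17,S19}. The formulation separates sound
waves from the transport of vorticity and entropy. Its sources have a
null structure, recorded in Theorem~\ref{T:NULL}, and it allows one to
gain a derivative for the vorticity and the entropy. We treat the same
unknowns as \cite{S17}, with the same generality in the equation of
state. Both theorems are Speck's; our contribution is the proof.

\subsection{Paper outline}
The rest of Sect.~\ref{S:INTRO} introduces the fluid variables,
describes the argument, and discusses earlier work.
Sect.~\ref{S:GEOMETRY} defines the acoustical metric and the null forms.
Sect.~\ref{S:RESULTS} states the two theorems and deduces the second
from the first. Sect.~\ref{S:PROOF} proves the first, using nothing
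beyond vector calculus.

\subsection{Notation}
We use Cartesian coordinates $(x^0=t,x^1,x^2,x^3)$. Greek indices run
over $0,\dots,3$ and Latin indices over $1,2,3$. Repeated indices are
summed regardless of their position, and $\epsilon_{ijk}$ is the
alternating symbol with $\epsilon_{123}=1$. The symbols $\nabla$,
$\dive$, $\curl$, $\Delta$, $\cdot$, and $\times$ have their Euclidean
meaning on $\mathbb{R}^3$. Scalar operators act on vectorfields one
Cartesian component at a time; for example,
$(X\cdot\nabla U)^i=X^a\partial_aU^i$.

\subsection{Background on the compressible Euler equations}
Let $v$, $\varrho>0$, and $s$ be the velocity, density, and entropy,
and let $p=p(\varrho,s)$ be a smooth equation of state with
$c^2:=\partial p/\partial\varrho>0$, where $c>0$. Fix a constant
$\bar\varrho>0$ and set
\[
\rho:=\ln(\varrho/\bar\varrho),\qquad P:=p/\bar\varrho,\qquad
B:=\partial_t+v^a\partial_a,\qquad \theta:=\dive v .
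\]
We regard $P$ and $c$ as functions of $(\rho,s)$ and denote their
partial derivatives by semicolons, so that $c^2=e^{-\rho}P_{;\rho}$.
The vorticity, the specific vorticity, and the entropy gradient are
\[
\omega:=\curl v,\qquad \Omega:=e^{-\rho}\omega,\qquad S:=\nabla s .
\]
It will save much writing to name the coefficient
\begin{equation}\label{E:H}
h=h(\rho,s):=e^{-2\rho}c^{-2}P_{;s},
\end{equation}
whose partial derivatives are
\begin{equation}\label{E:DH}
\begin{split}
h_{;\rho}&=e^{-2\rho}c^{-2}\big(P_{;s;\rho}-2c^{-1}c_{;\rho}P_{;s}\big)-2h,\\
h_{;s}&=e^{-2\rho}c^{-2}\big(P_{;s;s}-2c^{-1}c_{;s}P_{;s}\big).
\end{split}
\end{equation}
In this notation, the compressible Euler equations are
\begin{subequations}\label{E:EULER}
\begin{align}
B\rho&=-\theta,\label{E:MASS}\\
Bv&=-e^{-\rho}\nabla P=-c^2\big(\nabla\rho+e^{\rho}hS\big),\label{E:MOM}\\
Bs&=0.\label{E:ENT}
\end{align}
\end{subequations}

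\begin{definition}[\textbf{Modified fluid variables} \cite{S17}]
\begin{subequations}
\begin{align}
\C&:=e^{-\rho}\big\{\curl\Omega+h\,S\cdot\nabla v-h\,\theta S\big\},
\label{E:CDEF}\\
\D&:=e^{-2\rho}\big\{\dive S-S\cdot\nabla\rho\big\}
=e^{-\rho}\dive(e^{-\rho}S).\label{E:DDEF}
\end{align}
\end{subequations}
\end{definition}

\subsection{A brief summary of the proof}
Lemma~\ref{L:EXCHANGE} states that for arbitrary functions $f$ and
$\phi$,
\[
e^{\rho}B\big(e^{-\rho}f\,\partial_a\phi\big)
=\partial_a\big(f\,B\phi\big)+\text{null forms}.
\]
Hence any equation $\sum f\,B\phi=R$ yields a transport equation for
the quantity $e^{-\rho}\sum f\,\partial_a\phi$, obtained by
\emph{replacing $B$ with $\partial_a$}. Its source is
$e^{-\rho}\partial_aR$ plus null forms.

The hardest part of Theorem~\ref{T:MAIN}, the equation for $\C$, is an
instance of this rule. With $W:=hS$, the vorticity equation can be
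written as
\[
\epsilon_{iab}B\Omega^b+W^aBv^i-W^iBv^a=\epsilon_{iab}\Omega^j\partial_bv^j .
\]
Replacing $B$ with $\partial_a$ on the left and summing over $a$ gives
exactly $e^{\rho}\C^i$. Applying $\partial_a$ to the right side gives a
null form, since the second derivatives of $v$ drop out by antisymmetry.
The other equations of the system come from the case $f=1$ of the same
identity.

\subsection{Context and earlier work}
Luk and Speck \cite{LS20} found the barotropic version of
Theorem~\ref{T:MAIN}, building on Christodoulou's treatment of
irrotational flow \cite{C07}. Speck \cite{S17,S19} extended it to
dynamic entropy, and Disconzi and Speck \cite{DS19} found a relativistic
analog. The formulation underlies work on shocks and Cauchy horizons
\cite{LS24,AS22,AS26} and on rough solutions \cite{DLMS}; those papers
quote it from \cite{S19}. Wang \cite{W22} gives a derivation of the
barotropic equation for $\C$. Andersson and Zhang \cite{AZ} use a
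version of the system for $p=\varrho^\gamma e^{s}$, and they also work
with the vectorfield $e^{-\rho}S$ that appears in \eqref{E:DDEF}.

The closest earlier argument, and the simplest proof of the full theorem
known to us, is Speck's own \cite[Sect.~5]{S17}. The variables $\C$ and
$\D$ originate there, as does the idea of absorbing the terms
$B\partial v$ into the transported quantity. In that proof the
thermodynamic coefficients are differentiated at the outset, and the
equation for $\C$ emerges from five successive displays totalling about
sixty lines. The null structure becomes visible only after the resulting
products have been paired off. Here Lemma~\ref{L:EXCHANGE} produces the
null forms already paired, and $h$ is differentiated only once, at the
end. The same equation then takes three short displays. For the wave
equations we keep $\square_g$ in divergence form, with a weight suited
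to each unknown, which supplies the metric null forms directly.

Our tools are classical. The null forms are those of Klainerman
\cite{K86}, and their divergence structure \eqref{E:NULLDIV} is the
familiar fact that a Jacobian is a divergence. The formulas of
Lemma~\ref{L:COMM} express that Lie and exterior derivatives commute;
see \cite{BF17} for this point of view on vorticity. The identity
$\omega\cdot\nabla v=\omega^j\nabla v^j$ is standard in vortex dynamics.
The weight that we use for the velocity corresponds to Unruh's
normalization $\varrho c\,g$ of the acoustical metric \cite{U81}.

\section{Geometric background and null forms}\label{S:GEOMETRY}

\begin{definition}[\textbf{Acoustical metric and wave operator}]
The acoustical metric and its inverse are
\begin{equation}\label{E:METRIC}
\begin{split}
g&:=-dt\otimes dt+c^{-2}(dx^a-v^adt)\otimes(dx^a-v^adt),\\
g^{-1}&=-B\otimes B+c^2\,\partial_a\otimes\partial_a .
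\end{split}
\end{equation}
Since $\det g=-c^{-6}$, the covariant wave operator acts on scalar
functions by
\begin{equation}\label{E:BOX}
\square_g\phi
=c^{3}\partial_\alpha\big\{c^{-3}(g^{-1})^{\alpha\beta}\partial_\beta\phi\big\}.
\end{equation}
\end{definition}

\begin{definition}[\textbf{Null forms}]
The standard null forms relative to $g$ are
\[
\Q^g(\phi,\psi):=(g^{-1})^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\psi,
\qquad
\Q_{\alpha\beta}(\phi,\psi):=\partial_\alpha\phi\,\partial_\beta\psi
-\partial_\beta\phi\,\partial_\alpha\psi .
\]
We also use the following combination of them:
\[
\Q_{Ba}(\phi,\psi):=B^\alpha\Q_{\alpha a}(\phi,\psi)
=(B\phi)\,\partial_a\psi-(\partial_a\phi)\,B\psi .
\]
\end{definition}

Each of these forms obeys the product and chain rules in each argument.
The forms $\Q_{\alpha\beta}$ and $\Q_{Ba}$ are antisymmetric in
$(\phi,\psi)$. Finally, because mixed partial derivatives commute,
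\begin{equation}\label{E:NULLDIV}
\partial_\alpha(F\,\partial_\beta\phi)-\partial_\beta(F\,\partial_\alpha\phi)
=\Q_{\alpha\beta}(F,\phi).
\end{equation}

\section{Precise statement of the main results}\label{S:RESULTS}

\subsection{The formulation of the equations}

\begin{theorem}[\textbf{Wave-transport-divergence-curl formulation}]
\label{T:MAIN}
Take any $\bar\varrho>0$ and any smooth equation of state with positive
sound speed. Every $C^3$ solution $(\rho,v,s)$ of \eqref{E:EULER} on an
open subset of $\mathbb{R}^{1+3}$ satisfies the following equations, in
which $\square_g$ acts on each $v^i$ as on a scalar.

\medskip
\noindent\underline{\textbf{\upshape Covariant wave equations}}
\begin{subequations}
\begin{align}
\square_gv^i&=-c^2e^{2\rho}\C^i+\Q^i_{(v)}+\Lin^i_{(v)},\label{E:WAVEV}\\
\square_g\rho&=-e^{\rho}P_{;s}\D+\Q_{(\rho)}+\Lin_{(\rho)}.\label{E:WAVERHO}
\end{align}
\end{subequations}

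\noindent\underline{\textbf{\upshape Transport equations}}
\begin{subequations}
\begin{align}
B\Omega&=\Omega\cdot\nabla v-h\,(Bv)\times S,\label{E:BOMEGA}\\
Bs&=0,\label{E:BSCALAR}\\
BS&=-S\cdot\nabla v+e^{\rho}\,\Omega\times S.\label{E:BS}
\end{align}
\end{subequations}

\noindent\underline{\textbf{\upshape Transport-divergence-curl system
for the specific vorticity}}
\begin{subequations}
\begin{align}
\dive\Omega&=-\Omega\cdot\nabla\rho,\label{E:DIVOMEGA}\\
B\C^i&=e^{-\rho}\big\{(\curl\Omega)\cdot\nabla v^i
-2(\nabla v^j\times\nabla\Omega^j)^i\big\}\label{E:BC}\\
&\quad+e^{-\rho}h\big\{\Q_{Ba}(S^a,v^i)+\Q_{Ba}(v^a,S^i)\big\}
+\Q^i_{(\C)}+\Lin^i_{(\C)}.\notag
\end{align}
\end{subequations}

\noindent\underline{\textbf{\upshape Transport-divergence-curl system
for the entropy gradient}}
\begin{subequations}
\begin{align}
B\D&=2e^{-2\rho}\Q_{ab}(v^a,S^b)+e^{-\rho}S\cdot\curl\Omega+\Q_{(\D)},
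\label{E:BD}\\
\curl S&=0.\label{E:CURLS}
\end{align}
\end{subequations}
Here the null forms are
\begin{align*}
\Q^i_{(v)}&:=-\big(1+c^{-1}c_{;\rho}\big)\Q^g(\rho,v^i),\\
\Q_{(\rho)}&:=-3c^{-1}c_{;\rho}\Q^g(\rho,\rho)+\Q_{ab}(v^a,v^b),\\
\Q^i_{(\C)}&:=e^{-\rho}h\big\{S^b\Q_{ab}(v^a,v^i)-S^i\Q_{ab}(v^a,v^b)\big\}\\
&\qquad+e^{-\rho}h_{;\rho}\big\{S^a\Q_{Ba}(\rho,v^i)+S^i\Q_{Ba}(v^a,\rho)\big\},\\
\Q_{(\D)}&:=-2e^{-2\rho}S^b\Q_{ab}(v^a,\rho),
\end{align*}
and the terms that are at most linear in derivatives are
\begin{align*}
\Lin_{(v)}&:=2e^{\rho}(Bv)\times\Omega-P_{;s}\,\Omega\times S
-\tfrac12e^{-\rho}P_{;s;\rho}\,S\cdot\nabla v\\
&\qquad+e^{-\rho}\big(P_{;s;\rho}-2c^{-1}c_{;\rho}P_{;s}\big)(B\rho)S,\\
\Lin_{(\rho)}&:=-\tfrac52e^{-\rho}P_{;s;\rho}\,S\cdot\nabla\rho
-e^{-\rho}P_{;s;s}|S|^2,\\
\Lin_{(\C)}&:=e^{-\rho}h_{;s}\big\{(S\cdot Bv)S-|S|^2Bv\big\}.
\end{align*}
\end{theorem}

\begin{remark}[\textbf{Comparison with} \cite{S17}]\label{R:COMPARE}
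Substituting \eqref{E:H}--\eqref{E:DH} and writing out the null forms,
one recovers \cite[Theorem~3.1]{S17} term by term. For instance, the
$h$-terms of $\Q^i_{(\C)}$ are the first two lines of the corresponding
formula there, and the $h_{;\rho}$-terms are the other six lines. There
are three exceptions, all among the lower-order terms. In the January
2017 preprint:
\begin{enumerate}
\item $\Lin_{(v)}$ has an additional term $-e^{-\rho}P_{;s}\,S\cdot\nabla v$;
\item $\Lin_{(\rho)}$ has $-2$ in place of $-\frac52$;
\item the two terms of $\Lin_{(\C)}$ containing $P_{;s;s}$ have the
opposite sign.
\end{enumerate}
The equations are false with those coefficients. Take
$p=\varrho e^{s}$, so that $c^2=e^s$ and $h=e^{-\rho}$, and consider
\[
v=e^{x^3/2}(-x^2,x^1,0),\qquad s=x^3,\qquad
\rho=\tfrac12\big\{(x^1)^2+(x^2)^2\big\}-x^3 .
\]
Then $\theta=B\rho=Bs=0$ and
$Bv=-e^{s}(x^1,x^2,0)=-c^2\nabla(\rho+s)$, so \eqref{E:EULER} holds.
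Direct differentiation gives $\C=\frac74e^{-2\rho}v$ and
\[
\square_gv=e^{s}v,\qquad \square_g\rho=\tfrac52e^{s},\qquad
B\C=\tfrac74e^{-2\rho}Bv,
\]
in agreement with Theorem~\ref{T:MAIN}. The right-hand sides in the
preprint instead evaluate to $\frac12e^{s}v$, $2e^{s}$, and
$\frac{15}{4}e^{-2\rho}Bv$.

These slips affect neither the null structure nor the derivative count.
We claim no priority for correcting them: as we recall, the journal
version \cite{S19} has the corrected coefficients, although we have not
compared it with Theorem~\ref{T:MAIN} line by line.
\end{remark}

\subsection{The structure of the source terms}

\begin{theorem}[\textbf{Null structure}]\label{T:NULL}
Let $\vec V:=(\rho,v,s,\Omega,S)$. Each right-hand side in
\eqref{E:WAVEV}--\eqref{E:CURLS} is a sum of terms of the following
kinds, with $\mathrm f$ smooth:
\begin{enumerate}
\item[\textbf{i)}] $\mathrm f(\vec V)$, where $\mathrm f$ vanishes when
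$S=\Omega=0$;
\item[\textbf{ii)}] $\mathrm f(\vec V)\,\partial\vec V$;
\item[\textbf{iii)}] $\mathrm f(\vec V)$ times a standard null form
relative to $g$, evaluated on two entries of $\vec V$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Q_{Ba}=\Q_{0a}+v^b\Q_{ba}$ and
\[
(\curl\Omega)\cdot\nabla v^i=\tfrac12\epsilon_{abj}\Q_{ab}(v^i,\Omega^j),
\qquad
(\nabla v^j\times\nabla\Omega^j)^i=\tfrac12\epsilon_{iab}\Q_{ab}(v^j,\Omega^j).
\]
Thus all derivative-quadratic terms are of type \textbf{iii)}. The terms
without derivatives are multiples of $\Omega\times S$ or $|S|^2$. The
remaining terms, including $\C$ and $\D$, are linear in $\partial\vec V$.
\end{proof}

\section{Proof of Theorem~\ref{T:MAIN}}\label{S:PROOF}

Throughout, we write $\widehat B:=B+\theta$. Since
$\partial_\alpha B^\alpha=\theta=-B\rho$, we have
\begin{equation}\label{E:BHAT}
\widehat B\psi=\partial_\alpha(B^\alpha\psi)=e^{\rho}B(e^{-\rho}\psi).
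\end{equation}
We also use the elementary identity
\begin{equation}\label{E:TRANSPOSE}
X^j\nabla v^j=X\cdot\nabla v+X\times\omega,
\end{equation}
valid for any spatial vectorfield $X$.

\subsection{The exchange identity}

\begin{lemma}[\textbf{Exchanging $B$ and $\partial_a$}]\label{L:EXCHANGE}
For any $f\in C^1$ and $\phi\in C^2$,
\begin{equation}\label{E:EXCHANGE}
\widehat B(f\,\partial_a\phi)
=\partial_a(f\,B\phi)+\Q_{Ba}(f,\phi)+f\,\Q_{ba}(v^b,\phi).
\end{equation}
\end{lemma}

\begin{proof}
Take $F=fB^\alpha$ and $\beta=a$ in \eqref{E:NULLDIV} and sum over
$\alpha$. By \eqref{E:BHAT}, this gives
$\widehat B(f\partial_a\phi)-\partial_a(fB\phi)=\Q_{\alpha a}(fB^\alpha,\phi)$.
Now apply the product rule, with $B^0=1$ and $B^b=v^b$.
\end{proof}

\begin{lemma}[\textbf{The case $f=1$}]\label{L:COMM}
For any $C^2$ function $\phi$ and $C^2$ spatial vectorfield $U$,
\begin{subequations}
\begin{align}
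B\nabla\phi&=\nabla B\phi-(\nabla\phi)\cdot\nabla v+\omega\times\nabla\phi,
\label{E:GRAD}\\
\widehat B\dive U&=\dive BU+\Q_{ab}(v^a,U^b),\label{E:DIV}\\
\widehat B\curl U&=\curl BU+(\curl U)\cdot\nabla v-\nabla v^j\times\nabla U^j.
\label{E:CURL}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For $f=1$, \eqref{E:EXCHANGE} reads
$B\nabla\phi=\nabla B\phi-(\partial_j\phi)\nabla v^j$, which is
\eqref{E:GRAD} by \eqref{E:TRANSPOSE}. Next take $f=1$ and $\phi=U^b$
in \eqref{E:EXCHANGE}. Contracting with $\delta_{ab}$ gives
\eqref{E:DIV}. Contracting with $\epsilon_{iab}$ gives \eqref{E:CURL},
because with $K:=\curl U$ we have
$\partial_jU^b=\partial_bU^j+\epsilon_{jbk}K^k$ and
$\epsilon_{iab}\epsilon_{jbk}=\delta_{ik}\delta_{aj}-\delta_{ij}\delta_{ak}$,
so that
\[
\epsilon_{iab}\Q_{ja}(v^j,U^b)
=\theta K^i-\epsilon_{iab}\partial_av^j\,\partial_jU^b
=K^a\partial_av^i-\epsilon_{iab}\partial_av^j\,\partial_bU^j .\qedhere
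\]
\end{proof}

\subsection{The transport equations}
Equation \eqref{E:BSCALAR} is \eqref{E:ENT}. Equations
\eqref{E:DIVOMEGA} and \eqref{E:CURLS} say that
$\dive(e^\rho\Omega)=\dive\curl v=0$ and $\curl\nabla s=0$. Equation
\eqref{E:BS} is \eqref{E:GRAD} with $\phi=s$.

\begin{proof}[Proof of \eqref{E:BOMEGA}]
The two expressions for $Bv$ in \eqref{E:MOM} give, in turn,
\[
\curl Bv=(Bv)\times\nabla\rho=-e^{\rho}h\,(Bv)\times S .
\]
By \eqref{E:BHAT} and \eqref{E:CURL} with $U=v$, we have
$e^\rho B\Omega=\widehat B\omega=\curl Bv+\omega\cdot\nabla v$.
Divide by $e^\rho$.
\end{proof}

\begin{proof}[Proof of \eqref{E:BC}]
Put $W:=hS$. Since $\Omega\times\omega=0$, \eqref{E:TRANSPOSE} turns
\eqref{E:BOMEGA} into $B\Omega+(Bv)\times W=\Omega^j\nabla v^j$. The
curl of this equation is
\begin{equation}\label{E:CURLVORT}
(\curl B\Omega)^i+\partial_a(W^aBv^i)-\partial_a(W^iBv^a)
=-(\nabla v^j\times\nabla\Omega^j)^i .
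\end{equation}
Now apply $\widehat B$ to
$e^\rho\C^i=(\curl\Omega)^i+W^a\partial_av^i-W^i\partial_av^a$, using
\eqref{E:CURL} on the first term and \eqref{E:EXCHANGE} on the other
two. The three leading terms that result form the left side of
\eqref{E:CURLVORT}. Therefore
\begin{equation}\label{E:BCCOMPACT}
\begin{split}
e^\rho B\C^i&=(\curl\Omega)\cdot\nabla v^i-2(\nabla v^j\times\nabla\Omega^j)^i
+\Q_{Ba}(W^a,v^i)-\Q_{Ba}(W^i,v^a)\\
&\quad+W^b\Q_{ab}(v^a,v^i)-W^i\Q_{ab}(v^a,v^b).
\end{split}
\end{equation}
The second line gives the $h$-terms of $\Q^i_{(\C)}$. To expand the two
forms $\Q_{Ba}$, use the product and chain rules together with $Bs=0$:
\[
\Q_{Ba}(W^k,\phi)=h\,\Q_{Ba}(S^k,\phi)+h_{;\rho}S^k\Q_{Ba}(\rho,\phi)
-h_{;s}S^kS^aB\phi .
\]
Inserted in \eqref{E:BCCOMPACT}, these three terms give, respectively,
the braces on the second line of \eqref{E:BC}, the $h_{;\rho}$-terms of
$\Q^i_{(\C)}$, and $\Lin^i_{(\C)}$.
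\end{proof}

\begin{proof}[Proof of \eqref{E:BD}]
Put $U:=e^{-\rho}S$, so that $e^\rho\D=\dive U$. By \eqref{E:MASS} and
\eqref{E:BS}, $BU=\theta U-U\cdot\nabla v+\Omega\times S$. Taking the
divergence and using \eqref{E:NULLDIV} and $\curl S=0$, we get
\[
\dive BU=\partial_b(U^b\partial_av^a)-\partial_a(U^b\partial_bv^a)
+S\cdot\curl\Omega=\Q_{ab}(v^a,U^b)+S\cdot\curl\Omega .
\]
Hence \eqref{E:DIV} gives
$e^\rho B\D=2\Q_{ab}(v^a,U^b)+S\cdot\curl\Omega$. This is \eqref{E:BD},
since
$\Q_{ab}(v^a,U^b)=e^{-\rho}\{\Q_{ab}(v^a,S^b)-S^b\Q_{ab}(v^a,\rho)\}$.
\end{proof}

\subsection{The wave equations}
Let $m$ be a positive $C^1$ function. Write $c^{-3}=(mc^3)^{-1}m$ in
\eqref{E:BOX}. The product rule, \eqref{E:METRIC}, and \eqref{E:BHAT}
give
\begin{equation}\label{E:WEIGHT}
\square_g\phi=m^{-1}\big\{\dive(mc^2\nabla\phi)-\widehat B(mB\phi)\big\}
-\Q^g\big(\ln(mc^3),\phi\big).
\end{equation}
Moreover, $\Q^g(s,\phi)=c^2S\cdot\nabla\phi$ because $Bs=0$, and
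$2cc_{;s}=e^{-\rho}P_{;s;\rho}$. So by the chain rule,
\begin{equation}\label{E:LOGC}
\Q^g(\ln c,\phi)=c^{-1}c_{;\rho}\Q^g(\rho,\phi)
+\tfrac12e^{-\rho}P_{;s;\rho}\,S\cdot\nabla\phi .
\end{equation}

\begin{proof}[Proof of \eqref{E:WAVERHO}]
Take $m=1$ and $\phi=\rho$ in \eqref{E:WEIGHT}. By \eqref{E:MASS} and
\eqref{E:DIV} with $U=v$,
\[
\square_g\rho+3\Q^g(\ln c,\rho)=\dive(c^2\nabla\rho)+\widehat B\theta
=\dive(c^2\nabla\rho+Bv)+\Q_{ab}(v^a,v^b).
\]
By \eqref{E:MOM}, $c^2\nabla\rho+Bv=-P_{;s}\,e^{-\rho}S$. By
\eqref{E:DDEF}, the divergence of this vectorfield is
\[
-e^\rho P_{;s}\D-e^{-\rho}\big(P_{;s;\rho}\,S\cdot\nabla\rho+P_{;s;s}|S|^2\big).
\]
Together with \eqref{E:LOGC}, this gives \eqref{E:WAVERHO}; the
coefficient $\frac52$ arises as $1+\frac32$.
\end{proof}

\begin{proof}[Proof of \eqref{E:WAVEV}]
Take $m=e^\rho c^{-2}$ and $\phi=v^i$ in \eqref{E:WEIGHT}. In view of
\eqref{E:BHAT},
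\begin{equation}\label{E:BOXV}
\square_gv=c^2E-\Q^g(\rho+\ln c,v),\qquad
E:=\Delta v+(\nabla\rho)\cdot\nabla v-B(c^{-2}Bv).
\end{equation}
By \eqref{E:MOM}, $-c^{-2}Bv=X:=\nabla\rho+e^\rho hS$. From
$\Delta v=\nabla\theta-\curl(e^\rho\Omega)$, and from \eqref{E:GRAD}
with $\phi=\rho$ and $\phi=s$, we obtain
\begin{align*}
\Delta v&=\nabla\theta-e^\rho\curl\Omega+\omega\times\nabla\rho,\\
BX&=-\nabla\theta-X\cdot\nabla v+\omega\times X+e^\rho(h+h_{;\rho})(B\rho)S .
\end{align*}
We insert these in $E=\Delta v+(\nabla\rho)\cdot\nabla v+BX$, and then
use \eqref{E:CDEF}, \eqref{E:MASS}, and
$X+\nabla\rho=-2c^{-2}Bv-e^\rho hS$:
\begin{align*}
E&=-e^\rho\big(\curl\Omega+h\,S\cdot\nabla v\big)+\omega\times(X+\nabla\rho)
+e^\rho(h+h_{;\rho})(B\rho)S\\
&=-e^{2\rho}\C+2c^{-2}(Bv)\times\omega-e^\rho h\,\omega\times S
+e^\rho(2h+h_{;\rho})(B\rho)S .
\end{align*}
By \eqref{E:H} and \eqref{E:DH}, the last three terms, multiplied by
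$c^2$, are the first, second, and fourth terms of $\Lin_{(v)}$. By
\eqref{E:LOGC}, the term $-\Q^g(\rho+\ln c,v)$ in \eqref{E:BOXV} is
$\Q_{(v)}$ plus the third term of $\Lin_{(v)}$. This proves
\eqref{E:WAVEV}, and with it Theorem~\ref{T:MAIN}.
\end{proof}

\end{document}
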